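# Three-body condensation and odd-frequency superconductivity in a Kondo lattice: a proof at finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a condensate of neutral three-body bound states produces an odd-frequency superconductor. The setting is a half-filled, three-dimensional Kondo lattice with $N$ electron flavors, nearest-neighbor hopping, on-site exchange and planar Fermi surfaces. The result holds for every antiferromagnetic coupling, every temperature below the mean-field $T_c$, and every sufficiently large finite $N$. The infinite system has off-diagonal long-range order, a local pair amplitude that is exactly odd in frequency, and a diamagnetic Meissner kernel. The $1/\omega$ self-energy and neutral Majorana band of Coleman, Miranda and Tsvelik become exact as $N\to\infty$. We also show that the $O(N)$ expansion first offered in support of this state fails.

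---

Pairing in a superconductor need not be visible at equal times. Berezinskii [1] observed that the Pauli principle allows a pair amplitude that is odd in frequency. Coleman, Miranda and Tsvelik (CMT) [2,3] suggested a mechanism, in which the electrons and local moments of a Kondo lattice bind into a neutral fermion. Their mean-field theory has an anomalous self-energy proportional to $1/\omega$ and a gapless Majorana band. In this paper we prove that this state occurs in a local, charge-conserving Hamiltonian, with all fluctuations included.

The stability of bulk odd-frequency pairing, and the sign of its Meissner effect, have long been disputed [4]. Its relation to composite pairing is well understood [5]. The evidence for an ordered phase comes from power-law correlations in one dimension [6] and from dynamical mean-field theory [7]. The strongest support for the CMT state is due to Coleman, Panigrahi and Tsvelik [8]. They add orbital interactions that turn the moments into a solvable spin liquid, sum the leading logarithms, and treat the ordered phase at the saddle point. To our knowledge, long-range odd-frequency order has not been proved in any model.

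There are proofs for other kinds of fermionic order. Infrared bounds [9] have been applied when a quartic interaction couples neighboring sites [10]. A discrete symmetry is known to break in Gross–Neveu models at large finite $N$ [11], and a recent preprint treats the strongly coupled Hubbard model by multiscale analysis [12]. In a Kondo lattice the interaction is on-site and may be weak, so the rigidity must come from the hopping. We obtain it by bounding the odd-frequency pair field directly.

We first explain why a new large-$N$ limit is needed. The exchange $J\psi^\dagger\vec\sigma\psi\cdot\vec S$ couples an electron to the three-body spinor $\xi=(\vec S\cdot\vec\sigma)\psi$. Ref. [3] extends $\sigma^\mu$ and $\Gamma^\mu=2S^\mu$ to an odd number $N$ of anticommuting matrices, so that $\psi$ has $d=2^{(N-1)/2}$ components, and keeps the ladder diagrams. For a symmetric band above $T_c$, the ladders change $\langle\xi^\dagger\xi\rangle/d$ from its factorized value $N\langle\psi^\dagger\psi\rangle/4d$ by a nonzero multiple of $N$.

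No state has this property. In terms of the $so(N)$ generators $\mathcal J^{\mu\nu}=-\frac i2\psi^\dagger\sigma^\mu\sigma^\nu\psi$,

$$
\xi^\dagger\xi-\tfrac N4\psi^\dagger\psi=\tfrac i2\sum_\mu\Gamma^\mu Y_\mu,\qquad Y_\mu=\sum_{\nu\ne\mu}\Gamma^\nu\mathcal J^{\mu\nu}. \tag{1}
$$

The cross terms in $Y_\mu^2$ are commutators of generators, each of norm $d/4$. Hence $\sum_\mu Y_\mu^2\le2\mathcal C+N^3d/8$, where $\mathcal C=\sum_{\mu<\nu}(\mathcal J^{\mu\nu})^2$. On a multiplet of highest weight $(l_i)$, this Casimir equals $\sum_il_i(l_i+N-2i)$.

Every weight has the form $l_i=\frac12\sum_\kappa n_\kappa s_{\kappa i}$, with occupations $n_\kappa\in\{0,1\}$ and mutually orthogonal sign vectors $s_{\cdot i}$. Bessel's inequality gives $\sum_il_i^2\le d^2/4$, so $\sum_\mu Y_\mu^2\le Cd^2$. By Cauchy–Schwarz, in every state,

$$
\frac1d\Bigl|\bigl\langle\xi^\dagger\xi-\tfrac N4\psi^\dagger\psi\bigr\rangle\Bigr|\le C\sqrt N. \tag{2}
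$$

The ladders are therefore not the large-$N$ limit of that model. Its order parameter has exponentially many components, and their fluctuations cannot be dropped.

We keep a two-component order parameter and multiply the fermions instead. Take a periodic cubic lattice of even side $L\ge4$. For each site $j$ and flavor $n=1,\dots,N$, introduce anticommuting real fermions $c^\mu_{jn}$ ($\mu=0,\dots,3$) and $\eta^a_{jn}$ ($a=1,2,3$), each of square $\frac12$. Following [2,3], with $z=(1,0)^{\rm T}$, write

$$
\psi_{jn}=\tfrac1{\sqrt2}(c^0_{jn}+i\vec c_{jn}\cdot\vec\sigma)z,\qquad
(\vec\sigma\cdot\vec\eta_{jn})\psi_{jn}=\tfrac1{\sqrt2}(A^0_{jn}+i\vec A_{jn}\cdot\vec\sigma)z. \tag{3}
$$

As a four-vector, $A_{jn}=i\eta^a_{jn}I_ac_{jn}$, where the real antisymmetric matrix $I_a$ represents $-i\sigma^a$. We have $I_ae_0=-e_a$, and for any unit $u\in\mathbb R^4$ the vectors $u,I_1u,I_2u,I_3u$ are orthonormal. With $\hat V_j=\frac J{2N}\sum_nA_{jn}$ and $t,J>0$, our Hamiltonian is

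$$
H=\sum_{j}\sum_{\alpha=1}^3\sum_{n\in\mathcal N_\alpha}it\,s_{j\alpha}\,c_{jn}\cdot c_{j+\alpha,n}-\frac NJ\sum_j|\hat V_j|^2-\lambda\sum_j(\hat V^0_j)^2. \tag{4}
$$

The first term is the electron hopping $ts_{j\alpha}(i\psi^\dagger_{jn}\psi_{j+\alpha,n}+{\rm H.c.})$ of the flavors in a set $\mathcal N_\alpha$. The second couples electron bilinears to the generators $-i\eta^a_{jn}\eta^b_{jm}$ of an $SO(3N)$ spinor moment. At $N=1$ it is exactly $J\psi^\dagger\vec\sigma\psi\cdot\vec S-\frac34J$, with $\vec S=-\frac i2\vec\eta\times\vec\eta$. Since $H$ is even in the $\eta$'s of each site, the fermion representation only repeats the physical spectrum.

The last term, with $0\le\lambda\le1$, selects a broken-symmetry state. At $\lambda=0$, spin and charge-isospin rotations are symmetries, acting on $c$ and $\hat V$ as $SO(4)$. At $\lambda>0$ the $SO(3)$ fixing $e_0$ remains.

The signs $s_{j\alpha}=\pm1$ have product $-1$ around each plaquette and along each closed straight line. This fixes them up to the gauge transformations $(c_j,\eta_j)\to\pm(c_j,\eta_j)$, so gauge-invariant averages are translation invariant. We treat two bands.

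- **Band F.** $N$ is a multiple of 3, and $\mathcal N_\alpha=\{n\equiv\alpha\bmod3\}$, as for $p$ orbitals. Up to boundary conditions, all phases can be gauged away. This leaves three half-filled bands $-2t\cos k_\alpha$ with planar Fermi surfaces.
- **Band D.** Every flavor hops in every direction. This is the $\pi$-flux Dirac band.

We write $N'=|\mathcal N_\alpha|$. The hopping matrix of one flavor is $\epsilon$, and its density of states is $\rho$.

The mean-field Hamiltonian $H[v]$ replaces the last two terms of (4) by $\sum_{jn}(|v_j|^2/J-v_j\cdot A_{jn})$, with $v_j\in\mathbb R^4$. For $v_j=Ve_0$, each flavor has the CMT hybridization $-iV\vec\eta\cdot\vec c$. Up to a constant, the free energy per site and flavor is

$$
f_T(V)=\frac{V^2}J-\frac{3T}2\sum_{\omega_m>0}\int d\epsilon\,\rho(\epsilon)\ln\frac{(\omega_m+V^2/\omega_m)^2+\epsilon^2}{\omega_m^2+\epsilon^2}, \tag{5}
$$

where $\omega_m$ are the fermionic Matsubara frequencies. This extends continuously to $T=0$. **Let $\mathcal T$ be any compact set of temperatures on which $f_T$ has a unique minimizer $V=V_T$ in $[0,\infty)$, with $V_T>0$.**

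For band F,

$$
\frac{\partial f_T}{\partial V^2}=\frac1J-3T\sum_{\omega_m>0}\bigl[(\omega_m^2+V^2)^2+4t^2\omega_m^2\bigr]^{-1/2} \tag{6}
$$

increases strictly with $V$. So for every $J>0$ we may take $\mathcal T=[0,T_1]$ with any $T_1<T_c$. Here $T_c>0$ solves the CMT equation $1=\frac{3J}4\int d\epsilon\,\rho\tanh(\epsilon/2T_c)/\epsilon$. For band D at fixed $T$, the hypothesis holds for all but countably many $J$ above a threshold [13].

Let $\langle\cdot\rangle$ be the Gibbs state at $T=1/\beta\in\mathcal T$, $T>0$. The map $\mathcal LX=[X,H]$ is self-adjoint for the inner product $(X,Y)=\langle\{X^\dagger,Y\}\rangle$. The exact propagator and self-energy of a fixed flavor are defined by

$$
G^{\mu\nu}_{jk}(\omega)=\bigl(c^\nu_k,(\omega-\mathcal L)^{-1}c_j^\mu\bigr),\qquad G^{-1}=\omega-\epsilon-\Sigma .
$$

We write $o(1)$ for an error whose $\limsup$ as $L\to\infty$, **taken first**, tends to zero as $N\to\infty$, uniformly in $T$ and $\lambda$. Constants $C$ and operator-norm bounds $O(\cdot)$ are uniform in $L,N,T,\lambda$. For a matrix, $|\cdot|$ is the Frobenius norm. Our main result has three parts.

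*(i) Long-range order.* Let $D_j=(\hat V^0_j+i\hat V^3_j)^2$. This operator removes charge $2e$, and at $N=1$ it is proportional to $S_j^-\psi_{j\uparrow}\psi_{j\downarrow}$. At $\lambda=0$,

$$
L^{-6}\sum_{jk}\langle D_j^\dagger D_k\rangle=\tfrac13V^4+o(1). \tag{7}
$$

*(ii) Odd-frequency pairing.* For $\lambda>0$ and each fixed non-real $\omega$,

$$
L^{-3}\sum_{jk}\Bigl|\Sigma_{jk}(\omega)-\delta_{jk}\frac{V^2}\omega\,{\rm diag}(0,1,1,1)\Bigr|^2=o(1). \tag{8}
$$

The on-site anomalous propagator is exactly odd in $\omega$ for every $N$. Its $\uparrow\uparrow$ component is

$$
\tfrac12(G^{00}_{jj}-G^{33}_{jj})=\frac12\int d\epsilon\,\rho(\epsilon)\Bigl[\frac1{\omega-\epsilon}-\frac1{\omega-V^2/\omega-\epsilon}\Bigr]+o(1). \tag{9}
$$

*(iii) Meissner effect.* Put Peierls phases $\varphi_j$ on the bonds of one direction $\alpha$, with $\varphi_j$ independent of $j_\alpha$, and let $F[\varphi]$ be the free energy. There are $\kappa>0$ and $N_0$, independent of $T$ and $\lambda$, such that for $N\ge N_0$, $\lambda>0$ and all large $L$,

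$$
\frac{d^2}{ds^2}F[s\varphi]\Big|_{s=0}\ge\kappa N\sum_j\varphi_j^2. \tag{10}
$$

Since the bounds do not depend on $\lambda$, (ii) and (iii) survive the limit $\lambda\to0^+$. All three parts therefore describe spontaneous order at fixed, finite $N$.

We begin the proof with an inequality for the pair field. Let $X(\tau)=e^{\tau H}Xe^{-\tau H}$, and choose $W$ time windows of length $\delta$, with $W\delta\le\beta$. With $w_1=\sqrt2\cos2\pi x$ and $w_2=\sqrt2\sin2\pi x$, define for a fermion $\gamma$ and a unit vector $u$

$$
\gamma[i,p]=\int_{-1/2}^{1/2}w_i(x)\,\gamma\bigl((p+x)\delta\bigr)dx,\qquad
B_{j\alpha}(u)=\sum_{p=0}^{W-1}\sum_{n\in\mathcal N_\alpha}(u\cdot c_{jn})[1,p]\,(u\cdot c_{jn})[2,p]. \tag{11}
$$

Under fermionic time ordering $T_\tau$, only the part of $B$ that is odd in relative time survives.

Give each bond $\ell=(j,j+\alpha)$ a real number $h_\ell$ and two matrices $R_\ell,R'_\ell\in O(4)$. Let $H_R$ be (4) with $c_j\cdot c_{j+\alpha}$ replaced by $(R_\ell c_j)\cdot(R_\ell'c_{j+\alpha})$. With tr the normalized trace, and time evolution generated by $H_R$, set

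$$
Z={\rm tr}\;e^{-\beta H_R}\,T_\tau\exp\sum_\ell h_\ell\bigl[B_{j\alpha}(R_\ell^{\rm T}u)-B_{j+\alpha,\alpha}(R_\ell'^{\rm T}u)\bigr].
$$

We claim that

$$
|Z|\le{\rm tr}\,e^{-\beta H}\;\exp\Bigl(K\sum_\ell h_\ell^2\Bigr),\qquad K=\frac{WN'}{2t^2\delta^2}. \tag{12}
$$

To prove this we use reflection positivity at flux $\pi$ [14]. Cut the torus into the left half $1\le j_1\le L/2$ and its image under $r:j_1\to1-j_1$. Choose the gauge $s_{j1}=1$, $s_{j2}=(-1)^{j_1}$, $s_{j3}=(-1)^{j_1+j_2}$, with an extra minus sign on each $\alpha$-bond leaving $j_\alpha=0$. Every other cut through bonds is gauge equivalent to this one.

The antilinear automorphism $\theta:(c_j,\eta_j)\to(c_{rj},\eta_{rj})$ satisfies ${\rm tr}\,\theta X=\overline{{\rm tr}X}$. It carries the left Hamiltonian $H_-$ and its sources to a right Hamiltonian $H_+$ with mirrored bond data. On bonds along the first axis, mirroring sends $(h,R,R')$ to $(-h,R',R)$. The hopping across the cut is $it\sum_x\gamma^-_x\gamma^+_x$. Here $x$ labels a bond, a flavor and a component, and $\gamma_x^\mp$ are the rotated fermions at the left and right ends.

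Expand $Z$ in this hopping. At order $m$, moving the right fermions past the left ones factorizes the trace, with a phase $(-i)^m(-1)^{m(m-1)/2}$. The traces vanish for odd $m$, and the phase is 1 for even $m$. Thus

$$
Z=\sum_m\frac1{m!}\sum_{x_1\dots x_m}\int d^m\tau\;\Psi_-^{(m)}\Psi_+^{(m)},\qquad
\Psi_\pm^{(m)}=t^{m/2}\,{\rm tr}\,e^{-\beta H_\pm}T_\tau\bigl[\gamma^\pm_{x_1}(\tau_1)\cdots\gamma^\pm_{x_m}(\tau_m)E_\pm\bigr], \tag{13}
$$

where $E_\pm$ is the exponential of the sources in that half. The functions $\Psi_\pm^{(m)}$ are antisymmetric and grow at most exponentially in $m$. They therefore define vectors in a fermionic Fock space over the labels $(x,\tau)$, and $Z=\langle\overline{\Psi_-},\Psi_+\rangle$.

Let $\Phi_\pm$ be the same vectors with $h_\ell=0$ on the cut bonds. Inserting a smeared fermion from (11) at a cut bond contracts one argument of $\Phi_\pm$. It acts as $(t\delta)^{-1/2}$ times the annihilator of a real normalized mode, and all these modes are orthogonal. Let $P$ annihilate the two modes belonging to a given $(\ell,n,p)$. Then

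$$
Z=\Bigl\langle\overline{\Phi_-},\ \prod_{\ell,n,p}(1+y_\ell P^\dagger)(1-y_\ell P)\,\Phi_+\Bigr\rangle,\qquad y_\ell=\pm\frac{h_\ell}{t\delta}.
$$

Each factor is the identity when exactly one of its two modes is occupied. On the empty and doubly occupied states it is

$$
\begin{pmatrix}1&-y\\y&1-y^2\end{pmatrix}.
$$

This matrix has determinant 1 and squared Frobenius norm $2+y^4$. Its operator norm is therefore $\exp{\rm arcsinh}(y^2/2)\le e^{y^2/2}$, which gives

$$
|Z|\le\exp\Bigl(K\sum_{\ell\in\rm cut}h_\ell^2\Bigr)\|\Phi_-\|\,\|\Phi_+\|. \tag{14}
$$

Call a bond trivial if $h=0$ and $R=R'=1$. By (13), $\|\Phi_\pm\|^2$ is the value of $Z$ obtained by reflecting one half and making the cut bonds trivial.

We finish as in [9]. Since $Z$ is a polynomial in $h$, the function $|Z|e^{-K\sum h^2}$ attains its maximum. Take a maximizer with the fewest nontrivial bonds, and suppose it has one. Cut through that bond. By (14), both reflected configurations are maximizers, and one of them has fewer nontrivial bonds. This contradiction proves (12).

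We now relate the pair field to the three-body order parameter

$$
Q_j^{\mu\nu}=\tfrac12\{\hat V_j^\mu,\hat V_j^\nu\}.
$$

This requires short-time bounds that are uniform in $N$. Expand an operator in unitary Majorana monomials, $X=\sum_SX_S\gamma_S$, and put $|X|_r=\sum_S|X_S|e^{r|S|}$. The monomials of $H$ are even and at most quartic. Those containing any one fermion have total weight at most $C$. Hence $|[H,X]|_{r'}\le C|X|_r/(r-r')$ for $0\le r'<r\le3$. Iterating with steps $1/k$ gives, for $1\le r\le3$ and some $\tau_0>0$,

$$
|\mathcal L^kX|_{r-1}\le(Ck)^k|X|_r,\qquad |X(\tau)|_{r-1}\le2|X|_r\quad(|\tau|\le\tau_0). \tag{15}
$$

Counting monomials also gives $\|[\hat V^\mu_j,X]\|\le C|X|_1/N$. For odd $X$ it gives $\sum_y|\{X,c_y\}|_1\le2|X|_2$, where $y$ runs over all sites, flavors and components. Applying (15) twice, we find

$$
\sum_y\|\{c_x(\tau),c_y(\tau')\}\|\le C\qquad(|\tau|,|\tau'|\le\tau_0/2). \tag{16}
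$$

The equations of motion of one flavor follow from (4):

$$
\mathcal Lc_j=(\epsilon c)_j-i\eta_j^aI_a\hat V_j+O(1/N),\qquad
\mathcal L\eta^a_j=i\,c_j\cdot I_a\hat V_j+O(1/N). \tag{17}
$$

Take $\gamma=u\cdot c_{jn}$. The hopping and on-site parts of $\mathcal L\gamma$ anticommute, so

$$
-2(\mathcal L\gamma)^2=\sum_k|\epsilon_{jk}|^2+X_j(u)+O(1/N),\qquad
X_j(u)=\sum_a(u\cdot I_a\hat V_j)^2=|\hat V_j|^2-u\cdot Q_ju. \tag{18}
$$

Let $b_{j\alpha}(u)=T_\tau B_{j\alpha}(u)/N'$, with a single window of length $\delta\le\min(\tau_0,\beta)$. This operator is Hermitian, because $w_1$ is even and $w_2$ is odd. Write

$$
T_\tau\gamma(\tau)\gamma(\tau')=\tfrac12[\gamma(\tau),\gamma(\tau')]+\tfrac12{\rm sgn}(\tau-\tau')\{\gamma(\tau),\gamma(\tau')\}.
$$

Through second order, each term of the commutator depends on only one time, and drops out because $\int w_i=0$. Since $\gamma^2=\frac12$, the anticommutator is $1-(\tau-\tau')^2(\mathcal L\gamma)^2+O(\delta^3)$. Using

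$$
\iint w_1(x)w_2(x')(x-x')|x-x'|\,dx\,dx'=\frac3{2\pi^3},
$$

we obtain

$$
b_{j\alpha}(u)={\rm const}+\frac{3\delta^2}{8\pi^3}\bigl[X_j(u)+O(\delta+1/N)\bigr], \tag{19}
$$

with a constant independent of $j$ and $u$. This is a quantitative form of the link between odd-frequency and composite pairing [2,5].

Now expand (12) to second order in $h$, with $W=1$, all $R=R'=1$, and $h$ supported on $\alpha$-bonds. By (16), $\sum_k\|T_\tau[b_{j\alpha}b_{k\alpha}]-b_{j\alpha}b_{k\alpha}\|\le C/N$, so the ordering between the two factors can be removed. The result is

$$
\Bigl\langle\Bigl[\sum_j(h_j-h_{j-\alpha})\,b_{j\alpha}\Bigr]^2\Bigr\rangle\le\frac C{N\delta^2}\sum_jh_j^2. \tag{20}
$$

Choosing $h_j=\cos k\cdot j$ and $\sin k\cdot j$ bounds the symmetrized structure factor of $b_\alpha$ by $C/[N\delta^2(1-\cos k_\alpha)]$.

For each $k\ne0$, use the direction $\alpha$ with the largest $|k_\alpha|$. In three dimensions $L^{-3}\sum_{k\ne0}|k|^{-2}\le C$. The remainders in (19) are summed over $k$ by Parseval's identity. With a bar denoting the spatial average, we get

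$$
\langle(X_j-\bar X)^2\rangle\le C\bigl(N^{-1}\delta^{-6}+\delta^2+N^{-2}\bigr).
$$

Each $Q_j^{\mu\nu}$ is a linear combination of finitely many $X_j(u)$. Take $\delta=N^{-1/8}$ and write $\|X\|_\beta^2=\langle X^\dagger X\rangle$. Then

$$
\|Q_j^{\mu\nu}-\bar Q^{\mu\nu}\|_\beta^2\le CN^{-1/4}. \tag{21}
$$

The order parameter is thus rigid across the whole sample.

It remains to show that its amplitude is $V$. We estimate $\hat V$ from a small sample of flavors, in the spirit of Ref. [15]. Choose four disjoint sets $\mathcal S_\mu$ of $M\simeq\sqrt N$ flavors each, drawn equally from the three classes in band F. Define

$$
\hat v_j^\mu=\frac J{2M}\sum_{n\in\mathcal S_\mu}A^\mu_{jn}.
$$

All these operators commute. In the difference $\hat V^\mu_j-\hat v^\mu_j=\sum_na_nA^\mu_{jn}$, the weights sum to zero in each class, and $\sum a_n^2\le C/M$. The Gibbs state is symmetric under permutations within a class, so $\langle A_{jn}^\mu A_{jm}^\mu\rangle$ for $n\ne m$ depends only on the classes. The mean square of the difference is therefore at most $C\sum a_n^2$. Since $[\hat V,\hat v]=O(1/N)$,

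$$
\|\hat V^\mu_j-\hat v^\mu_j\|_\beta+\|Q_j^{\mu\nu}-\hat v_j^\mu\hat v_j^\nu\|_\beta\le CN^{-1/4}. \tag{22}
$$

Let $\mathcal F(v)=-(T/N)\ln{\rm tr}\,e^{-\beta H[v]}$ and $F=-T\ln{\rm tr}\,e^{-\beta H}$. Completing the square gives

$$
H=H[v]-\frac NJ\sum_j|\hat V_j-v_j|^2-\lambda\sum_j(\hat V_j^0)^2,
$$

so $F\le N\mathcal F(Ve_0)$.

For the opposite bound, let $H'$ be the mean-field Hamiltonian of the $N-4M$ unsampled flavors in the field $\hat v$. The same completion of the square, together with (22), gives $|\langle H'-H\rangle|\le CL^3\sqrt N$. The operator $H''=H'-(N-4M)\mathcal F(\hat v)$ has ${\rm tr}\,e^{-\beta H''}=1$, as one sees by tracing first over the unsampled flavors. The variational principle then gives $0\le F+\langle H''-H\rangle$. Hence

$$
\langle\mathcal F(\hat v)\rangle\le\mathcal F(Ve_0)+CL^3N^{-1/2}. \tag{23}
$$

The function $\mathcal F$ is uniformly Lipschitz in each $v_j$ on the bounded spectrum of $\hat v$. It is also unchanged by $v_j\to-v_j$ at any site, since $\eta_j$ absorbs the sign. For real vectors,

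$$
\min_\pm|v\mp v'|^4\le|v-v'|^2|v+v'|^2\le2\,|vv^{\rm T}-v'v'^{\rm T}|^2.
$$

By (21) and (22), replacing every $\hat v_j$ in (23) by the field $\hat v_k$ at one site therefore costs at most $CL^3N^{-1/16}$. It follows that $\langle f_T(|\hat v_k|)-f_T(V)\rangle=o(1)$. Since the minimizer is unique and $\mathcal T$ is compact,

$$
\bigl\||\hat v_k|-V\bigr\|_\beta=o(1),\qquad\|\bar Q^{\mu\nu}-\hat v^\mu_k\hat v_k^\nu\|_\beta=o(1). \tag{24}
$$

The traceless part of $\bar Q$ consequently has mean squared norm $\frac34V^4+o(1)$. It spans an irreducible nine-dimensional representation of $SO(4)$. At $\lambda=0$, Schur's lemma makes its orthonormal components uncorrelated, each with mean square $V^4/12+o(1)$. The coefficient matrix of $\bar D=\bar Q^{00}-\bar Q^{33}+2i\bar Q^{03}$ has squared norm 4. This proves (7).

We next show that any $\lambda>0$ aligns the condensate, by an argument of Griffiths type [16]. Put $q=\bar Q^{00}$. At $\lambda=0$, use $SO(4)$ invariance, (24) and $[\bar Q,\hat v_k]=O(L^{-3})$. For each fixed $m$ these give

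$$
\langle q^m\rangle=V^{2m}\int_{S^3}(u^0)^{2m}du+o(1),
$$

with $du$ the normalized measure. Since $q$ is bounded, for each $\zeta>0$ the event $q>V^2-\zeta$ has probability at least some $p_\zeta>0$ once $N$ and $L$ are large.

Choose a smooth function $\vartheta$ that vanishes below $V^2-2\zeta$ and equals $\pi/2$ above $V^2-\zeta$. Perform the two-outcome measurement with operators $\sin\vartheta(q)$ and $\cos\vartheta(q)$. Because $[H,q]=O(1)$, it changes the mean energy by at most $C_\zeta$. The channel is unital, so the mean entropy of the two outcome states falls by at most $\ln2$.

Neither outcome has free energy below the equilibrium value $F_0$. The first therefore has free energy at most $F_0+C'_\zeta$, and in it $q\ge V^2-2\zeta$. Using it as a trial state at $\lambda>0$, we find

$$
F_0-\lambda L^3\langle q\rangle_\lambda\le F_\lambda\le F_0+C'_\zeta-\lambda L^3(V^2-2\zeta).
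$$

Thus $\langle(\hat V^0_j)^2\rangle\ge V^2-o(1)$. Together with (22) and (24), this shows that for $\lambda>0$

$$
\|\hat V_j^a\|_\beta=o(1)\quad(a=1,2,3),\qquad\|\mathcal E_j\|_\beta=o(1),\quad\mathcal E_j=(\hat V_j^0)^2-V^2. \tag{25}
$$

The condensate is also static. Stationarity gives $\|\mathcal L\mathcal E_j\|_\beta^2\le\|\mathcal E_j\|_\beta\|\mathcal L^2\mathcal E_j\|=o(1)$. The identity

$$
V^2\mathcal L\hat V_j^0=\tfrac12\hat V_j^0\,\mathcal L\mathcal E_j-(\mathcal L\hat V_j^0)\,\mathcal E_j+O(1/N)
$$

then yields $\|\mathcal L\hat V_j^0\|_\beta=o(1)$.

We can now derive the bound-state factorization that CMT postulated. For a fixed flavor, define the three-body fermion $\xi^a_j=i\eta_j^a\hat V^0_j/V$. It is even in $\eta_j$, so it is a physical operator. Equations (17) and (25) give

$$
\mathcal Lc^0\simeq\epsilon c^0,\qquad\mathcal Lc^a\simeq\epsilon c^a+V\xi^a,\qquad\mathcal L\xi^a\simeq Vc^a. \tag{26}
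$$

Each omitted term is either $O(1/N)$, or a bounded operator times $\hat V^a_j$, $\mathcal E_j$ or $\mathcal L\hat V^0_j$. The two factors commute up to $O(1/N)$. The omitted terms and their adjoints are therefore $o(1)$ in $\|\cdot\|_\beta$, and so they are $o(1)$ in the norm of $(\cdot,\cdot)$.

Let $g=(\omega-V^2/\omega-\epsilon)^{-1}$. Its kernel decays exponentially for non-real $\omega$, so $\sum_k|g_{jk}|\le C_\omega$. Applying $\omega-\mathcal L$ to $c^a+(V/\omega)\xi^a$ and using (26), we obtain

$$
(\omega-\mathcal L)^{-1}c_j^a=\sum_kg_{jk}\Bigl(c_k^a+\frac V\omega\xi_k^a\Bigr)+o(1). \tag{27}
$$

The same holds for $c^0$ with $V=0$. The $c^\nu_l$ are orthonormal, and $\{\xi^a_k,c^\nu_l\}=\delta_{kl}\,O(1/N)$. By Bessel's inequality, each row of $G-G_0$ is $o(1)$ in $\ell^2$, where $G_0={\rm diag}\bigl((\omega-\epsilon)^{-1},g,g,g\bigr)$. This proves (9).

To pass to $\Sigma$, let $\Pi$ project onto the span of the $c^\mu_j$, and let $\Pi'=1-\Pi$. The interaction parts of $\mathcal Lc_j$ are bounded, odd and on-site. They are thus orthogonal at different sites, and $\|\mathcal L\Pi\|\le C$. The Schur complement formula

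$$
\bigl[\Pi(\omega-\mathcal L)^{-1}\Pi\bigr]^{-1}=\omega-\Pi\mathcal L\Pi-\Pi\mathcal L\Pi'(\omega-\Pi'\mathcal L\Pi')^{-1}\Pi'\mathcal L\Pi
$$

gives $\|G^{-1}\|\le C_\omega$. Equation (8) now follows from $G_0^{-1}-G^{-1}=G^{-1}(G-G_0)G_0^{-1}$.

The oddness in (ii) needs no limit. The unbroken $SO(3)$ makes $G^{\mu\nu}_{jj}$ diagonal, and the sign symmetry of each flavor removes terms between flavors. Each diagonal entry is odd in $\omega$, because $\langle\{\gamma(\tau),\gamma\}\rangle$ is even in $\tau$. In particular, every on-site equal-time pair amplitude vanishes. Meanwhile the leading term of (9) behaves as $-V^2/2\omega^3$ at large $\omega$, so the odd-frequency amplitude is nonzero at large finite $N$.

Finally we prove (10). Fix a small $\delta$, now independent of $N$, and take $W=\lfloor\beta/\delta\rfloor\ge\beta/2\delta$. By $SO(3)$ invariance, $\langle b_{j\alpha}(u)\rangle={\rm const}-\Delta\,(u^0)^2$. By (19) and (25),

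$$
\Delta=\frac{3\delta^2}{8\pi^3}\bigl[V^2+O(\delta)+o(1)\bigr]\ge\frac{3\delta^2V^2}{16\pi^3}
$$

for large $N$ and $L$.

A Peierls phase corresponds to $R'_\ell=1$, with $R_\ell$ representing $\psi_j\to e^{is\varphi_j}\psi_j$. This rotates the $(e_0,e_3)$ plane by $s\varphi_j$. For $u=(e_0+e_3)/\sqrt2$,

$$
\langle b_{j\alpha}(R_\ell^{\rm T}u)-b_{j\alpha}(u)\rangle=-\tfrac12\Delta\sin2s\varphi_j.
$$

In (12), choose $h_\ell=-ys\varphi_j$ on the $\alpha$-bonds. Since $h$ is constant along each line, the source becomes $\sum_jh_j[B_{j\alpha}(R_\ell^{\rm T}u)-B_{j\alpha}(u)]$, which is of order $s^2$. To this order, the logarithm of (12) reads

$$
\beta\bigl(F[s\varphi]-F[0]\bigr)\ge WN'\Bigl(y\Delta-\frac{y^2}{2t^2\delta^2}\Bigr)s^2\sum_j\varphi_j^2. \tag{28}
$$

Taking $y=\Delta t^2\delta^2$ gives $d^2F/ds^2\ge\frac12N't^2\delta\,\Delta^2\sum_j\varphi_j^2$. Since $N'\ge N/3$ and $V$ is bounded below on $\mathcal T$, this proves (10) and completes the proof.

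These results bear out the physical picture of Refs. [2,3]. Convergence of $G$ at every non-real frequency implies weak convergence of the spectral function. In band F, the limit has three Majorana components with a gap $\sqrt{t^2+V^2}-t$, and a fourth that keeps the original Fermi surface. This fourth band is neutral and spinless, because the spin and charge densities contain no term built from $c^0$ alone.

In the gauge where the hopping is real, the pair order is staggered at $(\pi,\pi,\pi)$, as CMT found. The positive Meissner kernel therefore does not conflict with the arguments against uniform odd-frequency pairing [4]. As in the mean-field theory, hopping also induces an even-frequency anomalous propagator between sublattices, although the gap function (8) is local and odd.

The proof has limits. It gives no practical value for the required $N$, and it says nothing about $N=1$. Reflection positivity restricts it to half filling and to special bands, so the curved Fermi surfaces of Refs. [3,8] are not covered. Equation (8) also leaves room for a linewidth or gap in the neutral band that vanishes as $N\to\infty$.

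In summary, hopping and on-site exchange alone can produce an odd-frequency superconductor, with no interaction between the moments. In the model (4), the long-range order, the odd-frequency pair amplitude and the Meissner effect all hold in infinite volume at finite $N$.

---

[1] V. L. Berezinskii, JETP Lett. **20**, 287 (1974).

[2] P. Coleman, E. Miranda and A. Tsvelik, Phys. Rev. Lett. **70**, 2960 (1993); Phys. Rev. B **49**, 8955 (1994).

[3] P. Coleman, E. Miranda and A. Tsvelik, arXiv:cond-mat/9406085; Phys. Rev. Lett. **74**, 1653 (1995).

[4] R. Heid, Z. Phys. B **99**, 15 (1995); D. Solenov, I. Martin and D. Mozyrsky, Phys. Rev. B **79**, 132502 (2009); Ya. V. Fominov, Y. Tanaka, Y. Asano and M. Eschrig, Phys. Rev. B **91**, 144514 (2015). For a review, see J. Linder and A. V. Balatsky, Rev. Mod. Phys. **91**, 045005 (2019).

[5] V. J. Emery and S. Kivelson, Phys. Rev. B **46**, 10812 (1992); E. Abrahams, A. Balatsky, D. J. Scalapino and J. R. Schrieffer, Phys. Rev. B **52**, 1271 (1995).

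[6] O. Zachar, S. A. Kivelson and V. J. Emery, Phys. Rev. Lett. **77**, 1342 (1996); P. Coleman, A. Georges and A. M. Tsvelik, arXiv:cond-mat/9610217.

[7] M. Jarrell, H. Pang and D. L. Cox, Phys. Rev. Lett. **78**, 1996 (1997); S. Hoshino and Y. Kuramoto, Phys. Rev. Lett. **112**, 167204 (2014).

[8] P. Coleman, A. Panigrahi and A. Tsvelik, Phys. Rev. Lett. **129**, 177601 (2022); see also arXiv:2604.18451.

[9] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[10] M. Salmhofer and E. Seiler, Commun. Math. Phys. **139**, 395 (1991); T. Koma, arXiv:2201.13135; Y. Goto and T. Koma, arXiv:2209.06031.

[11] C. Kopper, J. Magnen and V. Rivasseau, Commun. Math. Phys. **169**, 121 (1995); S. Fabbri and L. Goller, arXiv:2606.13075.

[12] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[13] The function $\min_Vf_T$ is concave in $1/J$, and every minimizing $V^2$ is a supergradient. The minimizer is therefore unique except at countably many $J$. It is positive once $\frac{3J}4\int d\epsilon\,\rho\tanh(\epsilon/2T)/\epsilon>1$.

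[14] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994); A. Jaffe and F. L. Pedrocchi, Ann. Henri Poincaré **16**, 189 (2015). At $h=0$, (12) is a version of Lieb's flux-phase inequality.

[15] F. G. S. L. Brandão and A. W. Harrow, Commun. Math. Phys. **342**, 47 (2016).

[16] R. B. Griffiths, Phys. Rev. **152**, 240 (1966); T. Koma and H. Tasaki, Commun. Math. Phys. **158**, 191 (1993).
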